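# Overlapping planted communities at the square-root threshold, with optimal robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göbel, Ruff and Schiller recover all planted cliques of a dense random intersection graph in polynomial time, against a monotone adversary, when the cliques have size $k\gg\sqrt{n\log n}$. We achieve exact recovery whenever $k=\Omega(\sqrt n)$, with any implied constant. Our algorithm also recovers communities that are merely dense, which they left open. It tolerates corruptions up to the exact information-theoretic limit. We also prove a low-degree lower bound below $\sqrt n$ in the noiseless model, which addresses their other open problem.

## 1. Model and results

Let $x_{v\ell}$, for $v\in[n]$ and $\ell\in[d]$, be independent Bernoulli($\delta$) variables. Vertex $v$ has the *labels* $M_v=\{\ell:x_{v\ell}=1\}$. The *communities* are $S_\ell=\{v:x_{v\ell}=1\}$. A pair of vertices is *covered* if they share a label. Put
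$$k=\delta n,\qquad \lambda=d\delta^2,\qquad \rho=1-(1-\delta^2)^d .$$
Give every pair an independent uniform *coin* in $[0,1]$. For $b\le a$, the graph $G_{a,b}$ contains a covered pair if its coin is at most $a$, and an uncovered pair if its coin is at most $b$. The case $a=1$ is the noisy random intersection graph of [GRS]. General $a$ is their model with two-sided noise.

### Previous work

Nikoletseas, Raptopoulos and Spirakis [NRS] gave an inefficient recovery algorithm. To my knowledge, the best efficient results are those of Göbel, Ruff and Schiller [GRS, Theorems 1.3, 1.5, 8.1]. They assume $a=1$, edge density bounded away from 1, $d\ge n^{\Omega(1)}$ and $k\gg\sqrt{n\log n}$.

Under these assumptions they obtain exact recovery after arbitrary deletions of uncovered edges and $\varepsilon k$ further changes at each vertex, for a sufficiently small constant $\varepsilon$. They obtain error $O(\varepsilon k)$ after $\varepsilon k$ vertex corruptions or $\varepsilon k^2$ edge corruptions. They pose two open problems: algorithms for two-sided noise, and evidence of hardness for $k\ll\sqrt n$ when $(a,b)=(1,0)$.

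For a single planted clique, $k=\Omega(\sqrt n)$ suffices [AKS], also against a monotone adversary [FK]. No polynomial-time algorithm is known for $k=o(\sqrt n)$; see [KM].

### The adversary

Fix $b\le a\le a^+\le 1$. Build $G=G_{a,b}$ and $G^+=G_{a^+,b}$ from the same labels and coins. The main case is $a^+=a$, where $G^+=G$. Define
$$p=b+(a^+-b)\rho,\qquad \gamma=a-p .$$
Thus $p$ is the edge density of $G^+$. For a graph $H$ on $[n]$, call the edges of $H\setminus G^+$ *inserted*, and define:

- $\mathrm{ins}(v)$: the number of inserted edges at $v$;
- $\mathrm{del}(v)$: the maximum, over $\ell\in M_v$, of the number of edges of $G\setminus H$ between $v$ and $S_\ell$ (zero if $M_v=\emptyset$).

Call $H$ an *$(\varepsilon,Z)$-corruption* if $\mathrm{ins}(v)+\mathrm{del}(v)\le\varepsilon k$ for every $v\notin Z$.

Deleting uncovered edges is free. Moreover, the deletion budget applies separately in each community of a vertex. So in the dense case the adversary may delete $\Theta(n^2)$ edges inside communities, compared with $O(nk)$ in [GRS].

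### New results

We write *w.o.p.* for "with probability $1-n^{-\omega(1)}$", and $\log_+=\max(0,\log)$.

**Theorem 1 (main theorem).** Fix $g,c\in(0,1/2]$. There are constants $\zeta,C>0$ and a deterministic algorithm, running in time $n^{C(1+\log_+(n/k^2))}$, with the following property. Suppose
$$d\ge1,\qquad n^c\le k\le n/\log^2n,\qquad 0\le\varepsilon\le\gamma/2-g .$$
Then w.o.p., for every $Z$ with $|Z|\le\zeta k$ and every $(\varepsilon,Z)$-corruption $H$, the algorithm on input $(H,k,a,p)$ outputs exactly $d$ sets. They can be indexed so that $\hat S_\ell\triangle S_\ell\subseteq Z$ for all $\ell$.

**Corollary 2.** Let $\Omega(\sqrt n)\le k\le n/\log^2 n$ and $\gamma=\Omega(1)$. The following are possible in polynomial time.

1. Exact recovery for $a=1$, under arbitrary deletions of uncovered edges.
2. The same with two-sided noise.
3. In both cases, recovery with error $O(\beta k)$ per community after $\beta k^2$ further arbitrary edge changes, for all $\beta$ below a constant.
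4. Exact recovery with two-sided noise when the adversary may also add any covered pairs, provided $a\ge b+(1-b)\rho+\Omega(1)$.

For items 1 and 2, take $a^+=a$ and $Z=\emptyset$. For item 3, take $\varepsilon=\gamma/4$ and let $Z$ be the set of at most $8\beta k/\gamma$ vertices with more than $\gamma k/4$ changes. For item 4, take $a^+=1$.

The assumptions of [GRS] force $k\le n^{1-\Omega(1)}$, so Theorem 1 contains their three recovery theorems. For $d=1$ the model is planted clique, so polynomial time at $k=o(\sqrt n)$ would be a breakthrough for that problem. The constant $\gamma/2$ is optimal unconditionally.

**Theorem 3.** Let $a^+=a$, $d\ge2$, $\gamma\geq 2g$, and let $k$ be as in Theorem 1. There is an adversary that w.o.p. deletes at most $(\gamma/2+o(1))k$ edges at each vertex and inserts none, such that no estimator outputs $d$ sets with all $|\hat S_\ell\triangle S_\ell|\le k/3$ with probability above $1/2+o(1)$.

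In the next two theorems, $f$ is any polynomial of degree at most $D=\lfloor\log^{1.9}n\rfloor$ in the edge indicators.

**Theorem 4 (noiseless model).** Fix $c>0$. Let $(a,b)=(1,0)$, $\lambda=\Theta(1)$ and $k\le n^{1/2-c}$. With subscripts denoting the number of labels, at the same $\delta$,
$$|\mathbb E_{d+1}f-\mathbb E_d f|\le n^{-c+o(1)}\sqrt{\operatorname{Var}_d f}.$$

**Theorem 5 ("helpful" insertions).** Fix $c>0$ and let $R=\lceil 9/c\rceil$. Let $(a,b)=(1/4,0)$, $\lambda=2R$ and $k\le n^{1-c}$. By adding only covered pairs to $G$, an adversary can produce a graph $H$ with
$$|\mathbb E f(H)-\mathbb E f(G(n,\tfrac12))|\le O(1/n)\sqrt{\operatorname{Var}f(G(n,\tfrac12))}.$$

Exact recovery would solve both of these testing problems (Section 7). Theorem 4 is therefore evidence that $\sqrt n$ is the threshold even without noise. Theorem 5 is evidence that item 4 of Corollary 2 needs some condition, although [GRS] expected robustness to such insertions. These two theorems concern polynomials only. Low-degree bounds do not imply hardness in general [Mao].

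### Method

[GRS] show that the centred adjacency matrix can have norm far above $k$, and so they avoid spectral certificates. However, a semidefinite program with nonnegative entries needs only an *entrywise upper bound* by a constant plus a matrix of small norm. We prove such a bound with norm $O(k+\sqrt n)$. General decoupling bounds for kernel matrices [KRM, FZ] lose a factor $\sqrt{\log n}$, which we cannot afford.

Guessing a few vertices of a community then makes this norm small compared with $k$. The guessing idea is from [AKS] and is also used in [GRS]. Voting by a sample appears in [AGSS], and robustness through semidefinite programming in [FK]. Finally, a pairwise comparison removes the false communities that a near-optimal adversary can create.

## 2. Preliminaries

Sections 2–5 prove Theorem 1. We may assume $\varepsilon=\gamma/2-g$. Put $\theta=(a+p)/2$, so that
$$p+\varepsilon=\theta-g,\qquad a-\varepsilon=\theta+g .$$
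Since $2g\le\gamma\le 1-\rho\le e^{-\lambda}$, we have $\lambda=O(1)$ and $d=O(n^2)$.

Throughout, $n$ is large, $s=\log^2n$, and constants may depend on $g,c$. We write $J$ for the all-ones matrix and $\circ$ for the entrywise product. The relation $\le$ between matrices is entrywise. We write $\deg_H(v,K)$ for the number of neighbours of $v$ in $K$, and $e_H(K,K')$ for the number of edges between disjoint sets.

We use Hoeffding's inequality (with or without replacement), Bernstein's inequality, and three further bounds.

**(Chernoff.)** A sum of independent $[0,B]$-valued variables with mean $\mu$ is w.o.p. at most $2\mu+Bs$.

**(Read-2 bound [GLSS, Theorem 1.1].)** Suppose $t$ indicators are functions of independent variables, and each variable affects at most two of them. Then their sum exceeds its mean by $yt$ or more with probability at most $e^{-y^2t}$.

**(Universality [BvH, Corollary 2.7].)** Let $B$ be a sum of independent centred self-adjoint $m\times m$ matrices, each of norm at most $R$. Let $\Gamma$ be the centred Gaussian matrix with the same covariance. Put $\sigma^2=\|\mathbb EB^2\|$ and $\sigma_*^2=\sup_{\|y\|=\|z\|=1}\mathbb E|\langle y,Bz\rangle|^2$. With probability at least $1-me^{-s}$,
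$$\|B\|\le\mathbb E\|\Gamma\|+O\big(\sigma_*s^{1/2}+R^{1/3}\sigma^{2/3}s^{2/3}+Rs\big).$$

The following properties hold w.o.p., uniformly over all indices.

- **(T1)** $|S_\ell|=(1+o(1))k$, and $|S_\ell\cap S_j|\le2\delta k+s=o(k)$ for $j\ne\ell$.
- **(T2)** $\delta|M_v|=\lambda+o(1)$, and $|M_u\cap M_v|\le\log n$ for $u\ne v$.
- **(T3)** $\deg_G(v,S_\ell)\ge(a-o(1))k$ for $v\in S_\ell$, and $\deg_{G^+}(v,S_\ell)\le(p+o(1))k$ for $v\notin S_\ell$.
- **(T4)** $e_G(I,I')\ge a|I||I'|-o(k^2)$ for disjoint $I,I'\subseteq S_\ell$.

Property (T1) follows from Chernoff bounds. For (T2), Bernstein's inequality bounds the probability that $|\delta|M_v|-\lambda|>\delta^{1/5}$ by $2\exp(-\Omega(\delta^{-3/5}))=n^{-\omega(1)}$. Also $\Pr[|M_u\cap M_v|\ge m]\le\lambda^m/m!$.

For (T3), condition on a set $M_v$ satisfying (T2). Another vertex shares a label with $v$ with probability
$$1-(1-\delta)^{|M_v|}=\rho+o(1).\tag{1}$$
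So the two degrees are binomial with means $(a+o(1))k$ and $(p+o(1))k$. Property (T4) follows from Hoeffding's inequality with deviation $k^{7/4}$ and a union bound over $3^{2k}$ pairs per label.

Define
$$\Phi(K)=\{v:\deg_H(v,K)\ge\theta k\}.$$
Call $K$ *faithful to $\ell$* if $K\triangle S_\ell\subseteq Z$. By (T3), a vertex $v\notin Z$ has at least $(\theta+g-o(1))k$ $H$-neighbours in $S_\ell$ if $v\in S_\ell$, and at most $(\theta-g+o(1))k$ otherwise. Hence
$$|K\triangle S_\ell|\le gk/2\quad\Longrightarrow\quad\Phi(K)\text{ is faithful to }\ell.\tag{2}$$

We fix the constants
$$\xi=\frac{g^2}{100},\qquad h(\eta)=\frac{c\eta^2}{400},\qquad h_0=h(g/10),\qquad \zeta=\frac{gh_0}{100}\le\frac\xi4 .$$

## 3. A one-sided spectral bound without logarithms

**Lemma 6.** Let $B$ be a sum of independent centred real $m_1\times m_2$ matrices, each of norm at most $R$. Suppose $\mathbb E(y^\top Bz)^2\le\tau^2$ for all unit vectors $y,z$. If $\max(m_1+m_2,s)\le m\le n^{O(1)}$, then w.o.p. $\|B\|=O(\tau\sqrt m+Rs^2)$.

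*Proof.* Apply universality to the self-adjoint dilation of $B$. Here $\sigma_*=O(\tau)$ and $\sigma\le\sigma_*\sqrt m$. A union bound over a $1/4$-net of the sphere gives $\mathbb E\|\Gamma\|=O(\tau\sqrt m)$. Finally, $R^{1/3}\sigma^{2/3}s^{2/3}\le\sigma+Rs^2$. ∎

**Proposition 7.** Fix $\eta>0$, and let $s^4/\delta\le w\le n$. Let $A$ be the adjacency matrix of a graph generated like $G^+$, with the same $\delta$, on at most $w$ vertices and with at most $d$ labels. Then w.o.p. there is a symmetric matrix $E$ with
$$A\le(p+\eta)J+E,\qquad\|E\|=O_\eta(\delta w+\sqrt w).$$

*Proof.* **Step 1: masked Gram matrices.** Let $\bar X$ have at most $w$ rows, at most $d$ columns, and independent centred Bernoulli($\delta$) entries. Let $N$ be a fixed symmetric 0/1 matrix with zero diagonal. We claim that w.o.p.
$$\|N\circ\bar X\bar X^\top\|=O(\delta w+\sqrt w).\tag{3}$$

Give the vertices distinct names in $\mathbb F_2^r$, where $2^r\le2n$. Each linear functional splits the vertices into classes $V_1,V_2$, and every pair is split by exactly half of the functionals. So the matrix in (3) is twice the average of its restrictions to the pairs crossing these cuts. By a union bound, it suffices to bound one $V_1\times V_2$ block $B$.

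Let $\bar X_1$ consist of the rows in $V_1$. Lemma 6 gives $\|\bar X_1\|=O(\sqrt{\delta(w+d)})$ w.o.p. Condition on $\bar X_1$. Let $N_v$ be column $v$ of $N$, restricted to $V_1$. Then
$$B=\sum_{v\in V_2}\sum_j\bar X_{vj}\,(N_v\circ\bar X_1e_j)\,e_v^\top .$$
The summands are independent and centred, with norm at most $\|\bar X_1\|$. For unit vectors $y,z$,
$$\mathbb E(y^\top Bz)^2\le\delta\sum_vz_v^2\,\|\bar X_1^\top(y\circ N_v)\|^2\le\delta\|\bar X_1\|^2 .$$
Lemma 6 now gives $\|B\|=O(\|\bar X_1\|\sqrt{\delta w})=O(\delta w+\sqrt{\lambda w})$. This proves (3).

**Step 2: exposing the labels in batches.** Split the labels into $L$ batches of sizes $d_i\le\lceil d/L\rceil$, where $L$ is a large constant. Let $X_i$ be the vertex–label incidence matrix of batch $i$, and now write $\bar X_i=X_i-\delta J$. If $r_u$ are the row sums of $X_i$, then
$$(X_iX_i^\top)_{uv}=(\bar X_i\bar X_i^\top)_{uv}+\delta r_u+\delta r_v-\delta^2d_i .$$
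As in (T2), w.o.p. $\delta r_u=\delta^2d_i+o(1)$ for all $u$. Hence $X_iX_i^\top\le\bar X_i\bar X_i^\top+\mu J$, where $\mu=\lambda/L+o(1)\in(0,1)$.

Let $N_i$ be the indicator matrix of the pairs $u\neq v$ that share no label in the first $i$ batches. Put $F_i=N_{i-1}\circ\bar X_i\bar X_i^\top$. Then
$$N_i\ \ge\ N_{i-1}\circ(J-X_iX_i^\top)\ \ge\ (1-\mu)N_{i-1}-F_i .$$
Iterating, the indicator matrix $N_0-N_L$ of the covered pairs satisfies
$$N_0-N_L\le\big(1-(1-\mu)^L\big)N_0+F,\qquad F=\sum_i(1-\mu)^{L-i}F_i .$$
For large $L$ we have $1-(1-\mu)^L\le\rho+\eta$. Since $N_{i-1}$ is independent of $X_i$, (3) gives $\|F\|=O_\eta(\delta w+\sqrt w)$.

**Step 3: the coins.** Write $A=bN_0+(a^+-b)(N_0-N_L)+F'$. Given the labels, $F'$ has independent, centred, bounded entries above the diagonal. Lemma 6 gives $\|F'\|=O(\sqrt w)$. Take $E=(a^+-b)F+F'$. ∎

## 4. A list containing every community

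Put
$$p'=p+g/2,\qquad t=\lceil C_0(1+\log_+(n/k^2))\rceil,\qquad\pi=e^{-g^2t/16}.$$
Let $\kappa>0$ be a sufficiently small constant. Choose $C_0$ so large that
$$t\ge20/g,\qquad t\pi\le\kappa\min(1,k^2/n)^5 .$$
Always $t=O(\log n)$, and $t=O(1)$ when $k\ge\sqrt n$. In particular $t^3\delta\log n=o(1)$.

**First phase of the algorithm.** For every $t$-set $T\subseteq[n]$, let $V_T=\{v:\deg_H(v,T)\ge\theta t\}$. Maximise $\operatorname{tr}Y$ over symmetric matrices indexed by $V_T$, subject to
$$Y\succeq0,\qquad0\le Y_{uv}\le Y_{vv}\le1,$$
$$\sum_{u\in V_T}(H_{uv}-p')Y_{uv}\ge(\theta-p')kY_{vv}-1/n\qquad(v\in V_T).\tag{4}$$
Let $K_T=\{v:Y_{vv}\ge1/2\}$, and add $\Phi(K_T)$ to a list $\mathcal L$.

The feasible region contains a ball of radius $n^{-O(1)}$ around $n^{-4}(\mathrm{Id}+J)$. So the ellipsoid method finds, in polynomial time, a feasible $Y$ whose trace is within 1 of the optimum. This is all we use.

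For the analysis, given a $t$-set $T\subseteq S_\ell$, define
$$W=\{v\notin S_\ell:\deg_{G^+}(v,T)\ge p't\},\qquad W^*=W\cup(S_\ell\setminus T).$$
Call $T$ *generic* if no label other than $\ell$ belongs to three vertices of $T$. Call $T$ *certified* if some symmetric matrix $E$ indexed by $W^*$ satisfies
$$\|E\|\le\xi k,\qquad G^+_{uv}\le p'+E_{uv}\quad(v\in W,\ u\in W^*).$$
Neither notion depends on the adversary.

**Lemma 8.** W.o.p., for every $\ell$, at most $\frac1n\binom{\lceil k/2\rceil}{t}$ generic $t$-subsets of $S_\ell$ are uncertified.

*Proof.* Fix $\ell$ and $T$. Condition on the label sets of the vertices of $T$. Assume that they all contain $\ell$, satisfy (T2), and make $T$ generic. We show that $T$ is certified w.o.p. Let $P=\bigcup_{u\in T}M_u\setminus\{\ell\}$, so that $\delta|P|=O(t)$.

Fix $v\notin T$ and condition on $x_{v\ell}=0$. The indicators $G^+_{uv}$, $u\in T$, form a read-2 family. By (1), their means are at most $p+o(1)$. Fixing two more label variables of $v$ changes at most four indicators, and $4/t+o(1)\le g/4$. Therefore, for all $j,j'\in P$,
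$$\Pr[v\in W]\le\pi,\qquad\Pr[v\in W^*\mid x_{vj}=x_{vj'}=1]\le\pi+\delta .$$
Different vertices $v$ are independent. So w.o.p. $|W|\le2\pi n+s$ and $|W^*|\le2\pi n+3k$.

Let $Q$ be the $W^*\times P$ incidence matrix. Row $j$ of $Q^\top Q$ has sum
$$\sum_{v\notin T}\mathbf 1[v\in W^*]\,x_{vj}\,|M_v\cap P| .$$
Its mean is at most $n(\pi+\delta)(\delta+\delta^2|P|)=O(\kappa k)$. The summands are independent, and w.o.p. all are at most $2s$. Truncating them at $2s$ and applying Chernoff shows that w.o.p. every row sum is $O(\kappa k)$. Hence $\|QQ^\top\|=O(\kappa k)$.

Now expose the labels in $P\cup\{\ell\}$ and the coins of pairs meeting $T$. This determines $W$, $W^*$ and $Q$. Let $A'$ be the adjacency matrix on $W^*$ produced by the rule for $G^+$ when the labels in $P\cup\{\ell\}$ are ignored. It depends only on unexposed labels and coins. A pair meeting $W$ does not share $\ell$, so
$$G^+_{uv}\le A'_{uv}+(QQ^\top)_{uv}\qquad(v\in W,\ u\in W^*).$$

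If $k\ge n^{0.4}$, apply Proposition 7 with $\eta=g/2$ and $w=3\kappa\min(n,k^2)\ge|W^*|$. It gives $A'\le p'J+E'$ with $\|E'\|=O(\sqrt\kappa\,k)$.

If $k<n^{0.4}$, then $\pi\le1/n$ and $|W|\le s+2$. Let $E'$ be the indicator matrix of the pairs meeting $W$. Its Frobenius norm is $O(\sqrt{sk})=o(k)$.

The implied constants do not depend on $\kappa$. So for small $\kappa$, the matrix $E=E'+QQ^\top$ certifies $T$.

Summing over $\ell$ and $T$, the expected number of generic uncertified sets whose vertices satisfy (T2) is at most $n^{-\omega(1)}k^t/t!$. We have $\binom{\lceil k/2\rceil}t\ge(k/3)^t/t!$ and $3^t=n^{O(1)}$. Markov's inequality finishes the proof. ∎

Now fix an outcome satisfying (T1)–(T4) and Lemma 8, and any admissible $H$ and $Z$. For $T\subseteq S_\ell$, partition $V_T$ into
$$S=(V_T\cap S_\ell)\setminus(Z\cup T),\qquad W'=(V_T\cap W)\setminus Z,\qquad B=V_T\setminus(S\cup W').$$

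**Lemma 9.** Every $S_\ell$ contains a certified $T$ with $|S_\ell\setminus S|\le\xi k$ and $|B|\le\xi k$.

*Proof.* Choose $T$ uniformly among the $t$-subsets of $S'=S_\ell\setminus Z$. By (T1) and (T2), it fails to be generic with probability $O(t^3(\delta+s/k)\log n)=o(1)$. By Lemma 8, it is certified with probability $1-o(1)$.

Each $v\in S'$ is $H$-adjacent to at least a $\theta+g/2$ fraction of $S'$. Hoeffding's inequality gives $\mathbb E|S'\setminus V_T|\le2\pi k$.

Call $v$ *stray* if $v\in V_T\setminus(S_\ell\cup W\cup Z)$. A stray vertex has more than $(\theta-p')t=(\varepsilon+g/2)t$ inserted edges to $T$. For $v\notin S_\ell\cup Z$, let $f_v$ be the fraction of $S'$ joined to $v$ by inserted edges. The budget of $v$ gives $f_v\le\varepsilon+g/8$. The budgets of the vertices of $S'$ give $\sum_vf_v\le k$.

Condition on $u\in T$, where $uv$ is an inserted edge. For $v$ to be stray, the other $t-1$ sampled vertices must supply at least $(f_v+g/4)t$ inserted edges. By Hoeffding's inequality this has probability at most $\pi$. A union bound over $u$ gives $\Pr[v\text{ is stray}]\le tf_v\pi$.

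By Markov's inequality, with probability at least $1/2$, the stray vertices and $S'\setminus V_T$ together number at most $6\kappa k$. Both sets in the lemma then have size at most $\zeta k+t+6\kappa k\le\xi k$. ∎

**Lemma 10.** For every $\ell$, the list $\mathcal L$ contains a set faithful to $\ell$.

*Proof.* Take $T$ from Lemma 9. Every $v\in S$ has $\deg_H(v,S)\ge(\theta+g-\xi-o(1))k$. So $\mathbf 1_S\mathbf 1_S^\top$ is feasible, and the computed $Y$ has trace at least $|S|-1$.

Let $y=\sum_{v\in W'}Y_{vv}$. For $v\in W'$ and $u\in S\cup W'$,
$$H_{uv}-p'\le E_{uv}+\mathbf 1[uv\text{ is inserted}].$$
For $u\in B$ we use $H_{uv}-p'\le1$. Sum (4) over $v\in W'$ and use $0\le Y_{uv}\le Y_{vv}$. This gives
$$(\varepsilon+g/2)ky-1\le\sum_{v\in W'}\sum_{u\in S\cup W'}E_{uv}Y_{uv}+\varepsilon ky+\xi ky .$$
Write $Y$ as a Gram matrix. By Cauchy–Schwarz, the double sum is at most
$$\|E\|\sqrt{y(y+|S|)}\le\xi k(y+|S|/2).$$
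Hence $(g/2-2\xi)y\le\xi k$, and so $y\le4\xi k/g$.

The trace bound gives $\sum_{v\in S}(1-Y_{vv})\le y+|B|+1$. Thus $|S\setminus K_T|\le2(y+|B|+1)$. Also $|K_T\setminus S|\le2y+|B|$. Altogether,
$$|K_T\triangle S_\ell|\le4y+4\xi k+2\le gk/2 .$$
Now apply (2). ∎

## 5. Removing false communities

Call a label $j$ *$h$-heavy for $K$* if $|S_j\cap K|\ge hk$. The next lemma says that excess degree into a set is almost always caused by a heavy label.

**Lemma 11.** Fix $\eta\in(0,1)$ and let $h=h(\eta)$. W.o.p., for every $K$ with $|K|\le2k$, at most $\eta k$ vertices $v$ have no $h$-heavy label for $K$ and yet satisfy $\deg_{G^+}(v,K)>p|K|+\eta k$.

*Proof.* Suppose $K$ violates the lemma. Choose a set $U$ of $\lceil\eta k/3\rceil$ offending vertices, and replace $K$ by $K\setminus U$. This creates no heavy label. Now $K$ and $U$ are disjoint, and every $v\in U$ is *bad*: it has no heavy label, and $\deg_{G^+}(v,K)>p|K|+\eta k/2$.

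There are at most $(e/2\delta)^{4k}\le\delta^{-5k}$ pairs $(K,U)$. Fix one, and condition on labels of $K$ that satisfy (T2). Put $w_j=|S_j\cap K|/k$. Then
$$\delta\sum_jw_j^2=\frac{\delta}{k^2}\sum_{u,u'\in K}|M_u\cap M_{u'}|\le4\delta\log n+O(1/k)\le\delta^{c/2}.$$
The last step uses $\delta\log n\le\sqrt\delta$ and $1/k\le\delta^c$.

For $v\in U$, let $kF$ be the number of vertices of $K$ that share a non-heavy label with $v$. By (1), $k\,\mathbb EF\le(\rho+o(1))|K|$. Expose the non-heavy labels of $v$ one at a time. The Doob martingale of $F$ has increments $(x_{vj}-\delta)c_j$, with predictable $c_j\in[0,w_j]\subseteq[0,h]$. For $\nu>0$, conditionally on the past,
$$\log\mathbb Ee^{\nu c_j(x_{vj}-\delta)}\le\delta(e^{\nu c_j}-1-\nu c_j)\le\delta(w_j/h)^2e^{\nu h}.$$
Choose $\nu$ with $e^{\nu h}=\delta^{-c/2}$. Then
$$\Pr[F\ge\mathbb EF+\eta/8]\le e^{1/h^2}\delta^{c\eta/(16h)}=e^{1/h^2}\delta^{25/\eta}.$$

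If $v$ has no heavy label and $F<\mathbb EF+\eta/8$, its expected degree into $K$ over the coins is at most $p|K|+\eta k/4$. It is then bad with probability $e^{-\Omega(k)}$. Overall, $v$ is bad with probability at most $\delta^{24/\eta}$.

These events are independent over $v\in U$. So all of them occur with probability at most $\delta^{8k}$, and the union bound gives $\delta^{3k}$. ∎

Assume from now on that the conclusion of Lemma 11 holds for $\eta=g/10$ and for $\eta=\zeta$.

**Second phase of the algorithm.** Call $K\in\mathcal L$ a *candidate* if $||K|-k|\le2\zeta k$ and all but at most $\zeta k$ of its vertices have $\deg_H(v,K)\ge\theta k$. For candidates $K,K'$ with $I=K\cap K'$, say that $K'$ *beats* $K$ if
$$h_0k/2\le|I|\le(1/2+g/4)k\tag{5}$$
and $e_H(I,K'\setminus K)\ge e_H(I,K\setminus K')$.

Apply $\Phi$ to every candidate that no candidate beats. Among the resulting sets, output a maximal family whose pairwise symmetric differences exceed $k$.

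By (T1) and (T3), every faithful set in $\mathcal L$ is a candidate.

**Lemma 12.** Let $K,K'$ be candidates satisfying (5), with $K'$ faithful to $\ell$. Then $K'$ beats $K$, and $K$ does not beat $K'$.

*Proof.* Put $I_0=I\setminus Z$, $L'=K'\setminus(K\cup Z)$ and $L=K\setminus(K'\cup Z)$. Then $I_0,L'\subseteq S_\ell$ and $L\cap S_\ell=\emptyset$. Their sizes satisfy
$$|I_0|\ge h_0k/4,\qquad|L'|\ge(1/2-g/4-3\zeta)k,\qquad|L|\le|L'|+5\zeta k .$$
By (T4),
$$e_H(I,K'\setminus K)\ge a|I_0||L'|-\sum_{v\in I_0}\mathrm{del}(v)-o(k^2).$$

By (T1), only $\ell$ can be $h(\zeta)$-heavy for $I_0$, and no vertex of $L$ has that label. Lemma 11 therefore gives $e_{G^+}(I_0,L)\le p|I_0||L|+4\zeta k^2$. At most $2\zeta k^2$ pairs in $K$ meet $Z$. Hence
$$e_H(I,K\setminus K')\le p|I_0||L|+\sum_{v\in I_0}\mathrm{ins}(v)+6\zeta k^2 .$$
The difference of the two counts is at least
$$|I_0|\big(\gamma|L'|-5\zeta k-\varepsilon k\big)-7\zeta k^2\ \ge\ |I_0|\frac{gk}2-7\zeta k^2\ \ge\ \Big(\frac{gh_0}8-7\zeta\Big)k^2>0.\qquad∎$$

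**Lemma 13.** Every unbeaten candidate $K$ has $|K\triangle S_\ell|\le gk/2$ for some $\ell$.

*Proof.* Suppose $j$ is $h_0$-heavy for $K$. By Lemma 10, some candidate $K'$ is faithful to $j$, and $|K\cap K'|\ge h_0k/2$. Since $K'$ does not beat $K$, Lemma 12 shows that the upper bound in (5) fails. Thus
$$|S_j\cap K|>(1/2+g/4-\zeta)k .$$
By (T1) and $|K|\le(1+2\zeta)k$, at most one label has this property.

All but $2\zeta k$ vertices $v\in K$ satisfy $\deg_{G^+}(v,K)\ge(\theta-\varepsilon)k=(p+g)k>p|K|+gk/10$. By Lemma 11, all but $(2\zeta+g/10)k$ vertices of $K$ have a heavy label. So there is exactly one heavy label $\ell$, and $|K\setminus S_\ell|\le(2\zeta+g/10)k$. Comparing sizes gives $|K\triangle S_\ell|\le(6\zeta+g/5+o(1))k\le gk/2$. ∎

**Proof of Theorem 1.** By Lemmas 10 and 12, every label has an unbeaten faithful candidate. By Lemma 13 and (2), every set produced by the final application of $\Phi$ is faithful, and every label is represented.

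Sets faithful to the same label differ in at most $\zeta k$ vertices. Sets faithful to different labels differ in more than $k$ vertices, by (T1). So the output contains exactly one set per label. The running time is $n^{O(t)}$. ∎

Lemma 11 also strengthens the "single label clique theorem" [NRS; GRS, Theorem 1.7]. That theorem treats cliques of size close to $k$, and restricts the densities further when $d\ge n^{1-o(1)}$.

**Corollary 14.** Let $a=1$, $p\le1-2g$ and $n^c\le k\le n/\log^2n$. W.o.p. every clique $K$ of $G$ with $|K|\ge(p+g)k$ lies in a community.

*Proof.* Apply Lemma 11 with $\eta=g^2$ to a subset of $K$ of size $\lceil(p+g)k\rceil$. It gives a label $\ell$ such that $I=K\cap S_\ell$ has size at least $h(g^2)k$. Apply the lemma to $I$ with $\eta=g\,h(g^2)$. It gives $|K\setminus S_\ell|\le gk/2$. So $|I|\ge(p+g/2)k$, and (T3) forces $K\subseteq S_\ell$. ∎

## 6. Proof of Theorem 3

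Swap labels 1 and 2 at every vertex $v\le n/2$, and keep the coins. This map preserves the distribution and is an involution. Let $G'$ and $S'_j$ be the resulting graph and communities. The adversary outputs $H=G\cap G'$.

A vertex $v$ loses edges only if it has exactly one of the labels 1 and 2. A lost edge $uv$ must satisfy three conditions:

- $u$ lies in the other half of $[n]$ and has that label;
- $u$ shares no other label with $v$;
- the coin of $uv$ lies in $(b,a]$.

Condition on $M_v$ satisfying (T2). By (1), the number of such $u$ is binomial with mean $((1-\rho)(a-b)+o(1))k/2=(\gamma/2+o(1))k$. So the claimed budget holds w.o.p.

The swap leaves $H$ unchanged. Hence an estimator has the same success probability for $(S_j)$ as for $(S'_j)$. But w.o.p. $|S_1\triangle S'_j|\ge(1-o(1))k$ for all $j$. In that case no list of $d$ sets is within $k/3$ of both families, since the set matched to $S_1$ would also be matched to some $S'_j$. The success probability is therefore at most $1/2+o(1)$. ∎

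## 7. The low-degree bounds

In this section $\alpha$ and $\beta$ are edge sets with at most $D$ edges. We write $V(\alpha)$ for the set of endpoints and $v(\alpha)=|V(\alpha)|\le2D$. The falling factorial is $(m)_j$.

For a constant $B\ge1$ and a set $V$ of $v\le 2D$ vertices,
$$\sum_{\alpha:V(\alpha)=V}B^{|\alpha|}\le\min\{(1+B)^{v^2},(Bv^2)^D\}=n^{o(v)},\tag{6}$$
uniformly in $v\geq2$. Use the first bound for $v\le\log^{0.95}n$ and the second otherwise.

### Proof of Theorem 4

We use the dual-certificate method of Sohn and Wein [SW]. Testing the number of planted cliques was studied for disjoint cliques in [KVWX].

Let $x_v$ be independent Bernoulli($\delta$) variables, and let $z_v=(x_v-\delta)/(\delta(1-\delta))$. Then $\mathbb Ez_v=0$ and $\mathbb Ez_vx_v=1$. For an edge $e=\{i,i'\}$, define the following functions of $\beta$:
$$Q(\beta)=\mathbb E\prod_{uv\in\beta}(1-x_ux_v),\qquad Q_e(\beta)=-\mathbb E\Big[z_iz_{i'}\prod_{uv\in\beta}(1-x_ux_v)\Big].$$
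Note that $Q>0$. Put $r_e=Q_e/Q$ and $r^\alpha=\prod_{e\in\alpha}r_e$. Let $w=n^{1/2+c/2}$, so that $w\delta\le n^{-c/2}$.

**Claim.** We can write $Q=\sum_\alpha c_\alpha r^\alpha$, with $c_\emptyset=1$ and $|c_\alpha|\le3w^{-v(\alpha)}$.

*Proof.* The functions $y^\alpha(\beta)=\mathbf 1[\alpha\subseteq\beta]$ form a basis for the functions of $\beta$. They satisfy $y^\alpha y^{\alpha'}=y^{\alpha\cup\alpha'}$, which is zero if the union has more than $D$ edges. Expanding the products gives
$$Q=\sum_\alpha(-1)^{|\alpha|}\delta^{v(\alpha)}y^\alpha,\qquad Q_e=-\sum_{\alpha:\,e\subseteq V(\alpha)}(-1)^{|\alpha|}\delta^{v(\alpha)-2}y^\alpha .$$

Fix a set $U$ of at most $2D$ vertices, and restrict all functions to edge sets inside $U$. Then $r^\alpha$ vanishes unless $V(\alpha)\subseteq U$. For $V\subseteq U$, define the submultiplicative norm
$$\Big\|\sum_\alpha F_\alpha y^\alpha\Big\|_V=\sum_\alpha|F_\alpha|\,w^{|V(\alpha)\setminus V|}.$$
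For $e\subseteq V$, (6) gives
$$\|Q-1\|_V\le\sum_{v\ge2}(2D)^vn^{o(v)}(w\delta)^v\le n^{-c/3},$$
$$\|Q_e-y^{\{e\}}\|_V\le\sum_{v\ge3}(2D)^vn^{o(v)}(w\delta)^{v-2}\le n^{-c/3}.$$
Also $\|y^{\{e\}}\|_V=1$. Expanding $1/Q$ as a geometric series gives $\|r_e-y^{\{e\}}\|_V\le4n^{-c/3}$. Taking $V=V(\alpha)$, we obtain
$$\|r^\alpha-y^\alpha\|_\emptyset\le w^{v(\alpha)}\|r^\alpha-y^\alpha\|_{V(\alpha)}\le w^{v(\alpha)}\big((1+4n^{-c/3})^D-1\big)\le\tfrac12w^{v(\alpha)} .$$
So for arbitrary coefficients $c_\alpha$,
$$\Big\|\sum_\alpha c_\alpha r^\alpha\Big\|_\emptyset\ge\frac12\sum_{\alpha:V(\alpha)\subseteq U}|c_\alpha|w^{v(\alpha)}.\tag{7}$$

Since (7) holds for every $U$, the unrestricted functions $r^\alpha$ are linearly independent. They therefore form a basis, and we expand $Q$ in it. Applying (7) with $U=V(\alpha)$ gives $|c_\alpha|w^{v(\alpha)}\le2\|Q\|_\emptyset\le3$. Evaluating at $\beta=\emptyset$ gives $c_\emptyset=1$. ∎

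Now work in the model with $d$ labels, and define $z_{vj}$ from $x_{vj}$ as above. Let $\psi_\alpha$ be the average, over injective maps $j:\alpha\to[d]$, of
$$\prod_{uv\in\alpha}\big(-z_{u,j(uv)}\,z_{v,j(uv)}\big).$$
Different pairs $(\alpha,j)$ give different multilinear monomials. So the $\psi_\alpha$ are orthogonal, and
$$\mathbb E\psi_\alpha^2=\frac{(\delta(1-\delta))^{-2|\alpha|}}{(d)_{|\alpha|}}\le(2/\lambda)^{|\alpha|}.$$

The polynomials of degree at most $D$ are spanned by
$$m_\beta=\prod_{uv\in\beta}(1-G_{uv})=\prod_j\prod_{uv\in\beta}(1-x_{uj}x_{vj}).$$
Independence of the labels gives $\mathbb E_d[\psi_\alpha m_\beta]=Q(\beta)^dr^\alpha(\beta)$. Put $\Psi=\sum_\alpha c_\alpha\psi_\alpha$. By the claim,
$$\mathbb E_d[\Psi m_\beta]=Q(\beta)^{d+1}=\mathbb E_{d+1}m_\beta .$$
Hence $\mathbb E_{d+1}f-\mathbb E_df=\operatorname{Cov}_d(\Psi,f)$. By (6),
$$\operatorname{Var}\Psi\le9\sum_{v\ge2}n^vn^{o(v)}w^{-2v}=n^{-2c+o(1)}.$$
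Cauchy–Schwarz completes the proof. ∎

*Relation to recovery.* For $k\ge n^{\Omega(1)}$, an exact recovery algorithm distinguishes $d$ labels from $d+1$. Accept if it outputs $d$ cliques of size at least $(1+p)k/2$ that cover all edges. With $d+1$ labels this is w.o.p. impossible. Each such clique lies in a community, by Corollary 14. Each community contains a pair covered by no other label, by (1) and a Chernoff bound.

### Proof of Theorem 5

That helpful changes can hurt was shown for block models in [MPW]. Here we use them to cancel the low-degree signal. Let $m_{uv}=|M_u\cap M_v|$ and
$$\phi(m)=-(R)_m(-1/\lambda)^m .$$
Then $\phi(0)=-1$ and $|\phi(m)|\le2^{-m}$. Let $H$ contain $uv$ when its coin is at most $(1+\phi(m_{uv}))/2$. This threshold is 0 for uncovered pairs and at least $1/4$ for covered pairs. So $H$ arises from $G$ by adding covered pairs.

For $\chi_\alpha=\prod_{e\in\alpha}(2H_e-1)$, we have $\mathbb E\chi_\alpha=\mathbb E\prod_{e\in\alpha}\phi(m_e)$. Fix $\alpha\ne\emptyset$ and put $v=v(\alpha)$. Call a label *wide* if at least three vertices of $V(\alpha)$ have it. Condition on the set of wide labels and on which vertices of $V(\alpha)$ have them. Let $N$ be the number of these incidences. We claim that
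$$\Big|\mathbb E\Big[\prod_{e\in\alpha}\phi(m_e)\ \Big|\ \text{wide labels}\Big]\Big|\le2\delta^{(Rv-N)/6}.\tag{8}$$

Let $s_e$ count the wide labels shared by the endpoints of $e$. The claim is trivial if $N\ge Rv$. If some $s_e>R$, the product vanishes. Assume that neither happens.

There are then $d'\ge d-Rv$ remaining labels. For each $e$, such a label is held within $V(\alpha)$ by exactly the endpoints of $e$ with probability $q=\delta^2(1+O(v\delta))$. So the counts $m_e-s_e$ are multinomial. Put
$$M=\sum_{e\in\alpha}(R-s_e),\qquad y=\frac{q}{\lambda(1-|\alpha|q)} .$$
We have $\phi(s_e+j)=\phi(s_e)(R-s_e)_j(-1/\lambda)^j$. The multinomial formula and Vandermonde's identity show that the conditional expectation equals
$$\Big(\prod_e\phi(s_e)\Big)(1-|\alpha|q)^{d'}\sum_j\binom Mj(d')_j(-y)^j .$$

The last sum is $M!$ times the coefficient of $z^M$ in $e^z(1-yz)^{d'}$. Since $d'y=1+O(v\delta)$, this function has modulus $\exp(O(v\sqrt\delta))\le2$ on the circle $|z|=\delta^{-1/2}$. Cauchy's estimate bounds the sum by $2M!\,\delta^{M/2}\le2\delta^{M/3}$, because $M\le RD$.

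Choose one edge $e$ at each vertex of $V(\alpha)$. Each edge is chosen at most twice, and $s_e$ is at most the number of wide labels at the vertex that chose it. Hence $2M\ge Rv-N$, which proves (8).

Next,
$$\mathbb E\,\delta^{-N/6}\le\Big(1+\sum_{j\ge3}\binom vj\delta^{5j/6}\Big)^d=1+o(1).$$
Thus $|\mathbb E\chi_\alpha|\le3\delta^{Rv/6}$. Since $\delta^{R/3}\le n^{-3}$, (6) gives
$$\sum_{\alpha\ne\emptyset}(\mathbb E\chi_\alpha)^2\le9\sum_{v\ge2}n^{2v}n^{-3v}=O(n^{-2}).$$
The $\chi_\alpha$ are orthonormal under $G(n,1/2)$, so Cauchy–Schwarz completes the proof. ∎

*Relation to recovery.* Let $k\ge\sqrt n$. W.o.p. the communities are $d$ sets of size at most $2k$ that cover all edges of $H$ and leave $\Omega(n^2)$ pairs uncovered. In $G(n,1/2)$ such a family exists with probability at most $n^{O(dk)}2^{-\Omega(n^2)}=o(1)$. So exact recovery would distinguish the two distributions. Before the insertions, $\gamma=(1-\rho)/4=\Omega(1)$, and Theorem 1 recovers the communities in polynomial time.
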